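# Cauchy estimates for Cartan geometries and a Myers–Steenrod theorem for rigid structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frances and Melnick proved that $C^0$ convergence of local automorphisms of a parabolic geometry implies $C^\infty$ convergence, even when the limit is degenerate. We prove this for every Cartan geometry, with no hypothesis on the model, by establishing Cauchy estimates for all derivatives. We also prove that the isometry group of any Gromov-rigid structure of algebraic type is closed in the homeomorphism group and is a Lie group in the compact-open topology. Examples show that the first result fails for rigid structures of algebraic type, and that the second fails for general rigid structures.

## 1. Introduction

Manifolds and structures are smooth, and $C^m$ convergence is uniform on compact sets.

Let $P$ be a closed subgroup of a Lie group $G$. A *Cartan geometry of type $(G,P)$* on $M$ is a principal $P$-bundle $\pi:\hat M\to M$ with a $P$-equivariant $\mathfrak g$-valued one-form $\omega$. This form is an isomorphism on each tangent space and reproduces the generators of the $P$-action. Given two such geometries and an open set $U\subset M$, a *local isomorphism* $f:U\to M'$ is a map covered by a bundle map $\hat f$ with $\hat f^*\omega'=\omega$. For $M=M'$ these are the automorphic immersions of [FM].

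### Previous results

Frances and Melnick [FM, Theorems 1.1 and 1.2] proved the following for parabolic geometries, where $G$ is semisimple and $P$ is parabolic.

**(I)** If local automorphisms $f_k:U\to M$ converge in $C^0$ to a map $h$, then $h$ is smooth and $f_k\to h$ in $C^\infty$.

**(II)** The automorphism group is closed in $\operatorname{Homeo}(M)$ and is a Lie transformation group in the compact-open topology.

Earlier results for Riemannian, affine, conformal and CR structures are due to Myers–Steenrod, Nomizu, Ferrand, Schoen and Frances; see [FM, §1].

Erickson [E] recently proved that, for an effective model, (II) holds for all Cartan geometries of type $(G,P)$ if and only if $\operatorname{Ad}(P)$ is closed in $\mathrm{GL}(\mathfrak g)$. His proof uses the convergence of both $f_k$ and $f_k^{-1}$ to bound the associated holonomy sequence in $P$. It does not give (I), where the limit may be degenerate and the holonomy sequence unbounded.

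For $G$-structures of finite type (Ruh [R], Sternberg [S]) and for rigid geometric structures (Gromov [G, 1.5.B]), the automorphism group is known to be a Lie group in the $C^m$ topology for sufficiently large $m$. The introduction of [FM] asks whether the compact-open topology suffices for rigid structures, and whether the group is closed in $\operatorname{Homeo}(M)$.

### New results

**Theorem A.** *Let $G$ be any Lie group and $P$ any closed subgroup. There is an integer $d\ge1$, depending only on $(\mathfrak g,\mathfrak p)$, with the following property. Let $M,M'$ carry Cartan geometries of type $(G,P)$, and fix charts around $x_0\in M$ and $y_0\in M'$. Then there are neighbourhoods $U_0$ of $x_0$ and $V$ of $y_0$, and positive constants $r_0,C_1,C_2,\dots$, such that*
$$|D^mf(x)|\le C_m\,r^{-dm}\operatorname{diam}f(B(x,r))\qquad(m\ge1)$$
*for all $x\in U_0$, all $0<r\le r_0$ and all local isomorphisms $f:B(x,r)\to M'$ with image in $V$. The neighbourhood $V$ does not depend on $M$ or $x_0$.*

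The estimate is new even for parabolic geometries. For these one may take $d$ to be the depth of the grading of $\mathfrak g$, and Remark 3.1 shows that this exponent cannot be lowered in general.

**Corollary A′.** *For Cartan geometries of arbitrary type:*

1. *If local isomorphisms $f_k:U\to M'$ converge in $C^0$ to a map $h$, then $h$ is smooth and $f_k\to h$ in $C^\infty$.*
2. *Every point of $M'$ has a neighbourhood $V$ such that every sequence of local isomorphisms $U\to M'$ with images in $V$ has a $C^\infty$-convergent subsequence.*

In particular, the $C^0$ and $C^\infty$ topologies on the automorphism group agree even when $\operatorname{Ad}(P)$ is not closed.

The next two theorems answer the question from [FM]. Gromov's definitions are recalled in §4.

**Theorem B.** *Let $\sigma$ be a rigid geometric structure of algebraic type on a connected manifold $M$. The $C^0$ and $C^\infty$ topologies on $\operatorname{Iso}(M,\sigma)$ coincide. This group is a Lie transformation group in the compact-open topology and is closed in $\operatorname{Homeo}(M)$.*

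**Corollary B′.** *The same conclusions hold for every $G$-structure of finite type on a connected manifold, where $G\subset\mathrm{GL}_n(\mathbb R)$ is closed but not necessarily algebraic.*

**Theorem C.**

1. *There is a rigid structure of algebraic type on $\mathbb R^2\times\mathbb{RP}^2$ with a sequence of isometries that converges uniformly on an open set to a non-differentiable map.*
2. *There is a rigid structure on the torus $\mathbb T^3$ whose isometry group is not closed in $\operatorname{Homeo}(\mathbb T^3)$ and has distinct $C^0$ and $C^\infty$ topologies.*

The main new ingredient of Theorem A is a Harnack inequality in the model, Proposition 2.2. We pass between the geometry and its model by developing exponential curves, as in [FM]. We bound the lengths of these curves by counting zeros, a method that appears in [E, §3].

## 2. A Harnack inequality in the model

### Flag manifolds

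Let $\mathfrak l_1=\bigoplus_{i=-d}^d\mathfrak l^{(i)}$ be a graded real semisimple Lie algebra, where $d\ge1$ and some summands may vanish. Put
$$\mathfrak q_1=\bigoplus_{i\ge0}\mathfrak l^{(i)},\qquad \mathfrak n=\bigoplus_{i<0}\mathfrak l^{(i)}.$$
Give $\mathfrak n$ a Euclidean norm for which the summands are orthogonal.

Let the connected adjoint group $L=K\exp(\mathfrak a)K$ of $\mathfrak l_1$ act linearly on a Euclidean space $E$, with $K$ acting orthogonally and $\mathfrak a$ symmetrically. Let $e_0$ be a unit vector whose line $z_0\in\mathbb P(E)$ is $\mathfrak q_1$-invariant.

**Lemma 2.1.** *There is $\kappa_1>0$ with the following property. Suppose $g\in L$, $0<\lambda\le1$, and $\angle(ge^Xz_0,z_0)<\pi/8$ for all $X\in\mathfrak n$ with $|X|<\lambda$. Then*
$$|ge^Xe_0-ge_0|\le\tfrac12|ge_0|\qquad\text{for }X\in\mathfrak n,\ |X|\le\kappa_1\lambda^d.$$

*Proof.* Replace $E$ by the span of $Le_0$. The set $O=\{e^Xz_0:X\in\mathfrak n,\ |X|<1\}$ contains $lz_0$ for all $l\in L$ near the identity. By analyticity, its lines span $E$.

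First let $\lambda=1$. It suffices to prove $|ge_0|\ge c\|g\|$ with $c>0$ independent of $g$. Indeed, we can then choose $\kappa_1$ so that $|e^Xe_0-e_0|\le c/2$ for $|X|\le\kappa_1$.

Suppose that $g_j=k_ja_jl_j\in K\exp(\mathfrak a)K$ satisfy the hypothesis and that $|g_je_0|/\|g_j\|\to0$. Pass to a subsequence with $l_j\to l$ and $a_j/\|a_j\|\to a\ne0$. All the $a_j$ are diagonal in one orthonormal basis. Hence they preserve $\ker a$, and $\ker a\perp\operatorname{im}a$. Also $ale_0=0$.

The point $z_j=l_j^{-1}lz_0$ lies in $O$ for large $j$, and
$$k_j^{-1}g_jz_j=a_jlz_0\in\mathbb P(\ker a).$$
Since $O$ spans $E$, there is $z'\in O$ with $lz'\notin\mathbb P(\ker a)$. Then $k_j^{-1}g_jz'$ converges to a point of $\mathbb P(\operatorname{im}a)$. Thus $\angle(g_jz_j,g_jz')\to\pi/2$. But the hypothesis bounds this angle by $\pi/4$, a contradiction.

For general $\lambda$, exponentiate a multiple of the grading element to get $\delta_\lambda\in L$ acting on $\mathfrak l^{(-i)}$ by $\lambda^i$. It fixes $z_0$. The image of the unit ball of $\mathfrak n$ under $\delta_\lambda$ lies between the balls of radii $\lambda^d$ and $\lambda$. Apply the first case to $g\delta_\lambda$ and divide by the eigenvalue of $\delta_\lambda$ on $e_0$. ∎

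### Arbitrary pairs

Fix a vector space complement $\mathfrak m$ to $\mathfrak p$ in $\mathfrak g$, and identify it with $\mathbb R^n$ carrying the $\ell^1$ norm. For a complement $y$ to $\mathfrak m$, let $\operatorname{pr}_y:\mathfrak g\to\mathfrak m$ be the projection along $y$. Put
$$\Gamma=\{A\in\operatorname{Aut}(\mathfrak g):A\mathfrak p=\mathfrak p\},\qquad \mathfrak p_A(u)=Ae^{\operatorname{ad}u}\mathfrak p\quad(u\in\mathfrak m).$$

**Proposition 2.2.** *There exist*

- *an open neighbourhood $\Omega$ of $\mathfrak p$ in the Grassmannian, consisting of complements to $\mathfrak m$;*
- *a linear map $\varrho:\mathfrak m\to\operatorname{End}(\mathbb R^\nu)$;*
- *an integer $d\ge1$ and constants $0<\kappa\le1\le C$,*

*with the following property. Let $\mathcal E$ be the span of the matrix entries of $u\mapsto e^{\varrho(u)}$. For each $A\in\Gamma$ there are $D_A\in\mathcal E$ and $\Pi_A\in\mathcal E\otimes\operatorname{Hom}(\mathfrak g,\mathfrak m)$ such that:*

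**(a)** *If $\mathfrak p_A(u)\in\Omega$, then $D_A(u)\ne0$ and $\operatorname{pr}_{\mathfrak p_A(u)}=\Pi_A(u)/D_A(u)$.*

**(b)** *If $0<r\le1$ and $\mathfrak p_A(u)\in\Omega$ for all $|u|\le r$, then $C^{-1}\le|D_A(u)|\le C$ for all $|u|\le\kappa r^d$.*

*Proof.* **Step 1: an affine morphism to a flag variety.** Let $H$ be the identity component of the algebraic group $\operatorname{Aut}(\mathfrak g_{\mathbb C})$. Let $S\subset H$ be the stabilizer of $\mathfrak p_{\mathbb C}$, and let $Y\cong H/S$ be its orbit, a locally closed subvariety of the Grassmannian. We identify real subspaces with their complexifications and write $R_u$ for the unipotent radical.

We use the Borel–Tits theorem ([BT]; [H, §30.3]). For a connected unipotent subgroup $U$ of a connected reductive group, the sequence $U_0=U$, $U_{i+1}=U_iR_u(N(U_i))$ stabilizes. The normalizer of its last term is a parabolic subgroup containing $N(U)$, and the unipotent radical of this parabolic contains $U$.

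Apply this to the image of $R_uS$ in $H/R_uH$. We obtain a parabolic subgroup $Q\subset H$ with
$$S\subset Q,\qquad R_uS\subset R_uQ.$$
The construction commutes with complex conjugation, so $Q$ is defined over $\mathbb R$.

The variety $Q/S$ is affine. Indeed, $Q/R_uS$ is the product of a Levi factor of $Q$ with the affine space $R_uQ/R_uS$. The reductive group $S/R_uS$ acts freely on this affine variety, with quotient $Q/S$. The projection $\phi:Y\to H/Q$ is Zariski locally trivial with fibre $Q/S$, so it is an affine morphism.

Let $\mathfrak l$ be the quotient of $\operatorname{Der}(\mathfrak g)$ by its radical, and let $\mathfrak q\subset\mathfrak l$ be the parabolic subalgebra corresponding to $Q$. Give $E=\Lambda^{\dim\mathfrak q}\mathfrak l$ the inner product induced by a Cartan involution. Let $e_0$ be a unit vector spanning $z_0=\Lambda^{\dim\mathfrak q}\mathfrak q$. Then $H/Q$ is the closed orbit of $z_0$ in $\mathbb P(E_{\mathbb C})$.

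Put $\ell(h)=\langle he_0,e_0\rangle$, extending the inner product bilinearly. The complement of a hyperplane section in $H/Q$ is affine. Hence
$$Y'=\{h\mathfrak p:\ell(h)\ne0\}$$
is an affine open neighbourhood of $\mathfrak p$ in $Y$.

**Step 2: proof of (a).** The real algebraic group $\Gamma$ has finitely many connected components $\gamma_j\Gamma^0$, and $\Gamma^0\subset S$. The rational maps $y\mapsto\operatorname{pr}_{\gamma_jy}$ are regular at $\mathfrak p$. Since $Y'$ is affine, we can write
$$\operatorname{pr}_{\gamma_jy}=\Psi_j(y)/\psi(y),$$
with $\Psi_j,\psi$ regular on $Y'$ and $\psi(\mathfrak p)=1$. Averaging with complex conjugates, we may take them defined over $\mathbb R$.

Choose $\Omega$ so small that every $y\in Y\cap\gamma_j^{-1}\Omega$, for every $j$, satisfies
$$\angle(\phi(y),z_0)<\pi/8,\qquad |\psi(y)-1|<\tfrac12.\tag{1}$$
The first inequality implies $y\in Y'$.

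The coordinate ring of $\{\ell\ne0\}\subset H$ is $\mathbb C[H][1/\ell]$. So for some integer $N\ge0$, the functions
$$\tilde\psi(h)=\ell(h)^N\psi(h\mathfrak p),\qquad \tilde\Psi_j(h)=\ell(h)^N\Psi_j(h\mathfrak p)$$
extend regularly to $H$. Their entries lie in a finite-dimensional subspace of $\mathbb R[H]$ invariant under right translations. Let $\varrho(u)$ be the infinitesimal action of $\operatorname{ad}u$ on this subspace.

For $A=\gamma_jA_0$ with $A_0\in\Gamma^0$, we have $\ell(A_0)\ne0$. Set
$$D_A(u)=\frac{\tilde\psi(A_0e^{\operatorname{ad}u})}{\ell(A_0)^N},\qquad \Pi_A(u)=\frac{\tilde\Psi_j(A_0e^{\operatorname{ad}u})}{\ell(A_0)^N}.$$
These have entries in $\mathcal E$, and (a) follows from (1).

**Step 3: proof of (b).** By (1), it suffices to bound $|\ell(A_0e^{\operatorname{ad}u})/\ell(A_0)|$ above and below.

The image $\mathfrak l_1$ of $\operatorname{ad}\mathfrak g$ in $\mathfrak l$ is an ideal. Write $\mathfrak l=\mathfrak l_1\oplus\mathfrak l_2$ as a sum of ideals, and correspondingly $\mathfrak q=\mathfrak q_1\oplus\mathfrak q_2$. Grade $\mathfrak l_1$ so that $\mathfrak q_1$ is its nonnegative part. This defines $d$ and puts us in the setting of Lemma 2.1.

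The element $A_0$ acts on $\mathfrak l$ as a pair $(g,g_2)$ of inner automorphisms of $\mathfrak l_1$ and $\mathfrak l_2$, each fixing $z_0$. Let $\bar u\in\mathfrak l_1$ be the image of $\operatorname{ad}u$. Since $g_2$ commutes with $L$,
$$\phi(A_0e^{\operatorname{ad}u}\mathfrak p)=ge^{\bar u}z_0,\qquad \frac{\ell(A_0e^{\operatorname{ad}u})}{\ell(A_0)}=\frac{\langle ge^{\bar u}e_0,e_0\rangle}{\langle ge_0,e_0\rangle}.\tag{2}$$

The image of $\mathfrak p$ lies in $\mathfrak q_1$, so $\mathfrak m\to\mathfrak l_1/\mathfrak q_1$ is onto. For small $u$ we can therefore write
$$e^{\bar u}e_0=\mu(u)e^{X(u)}e_0,$$
where $\mu$ is smooth, $\mu(0)=1$, and $X:(\mathfrak m,0)\to(\mathfrak n,0)$ is a submersion. Neither $\mu$ nor $X$ depends on $A$.

By (1) and (2), the hypothesis of (b) implies that of Lemma 2.1 with $\lambda=c_1r$, for a fixed $c_1\in(0,1]$. Choose $\kappa$ small enough that $|u|\le\kappa r^d$ implies $|X(u)|\le\kappa_1\lambda^d$ and $\mu(u)\in[\frac12,2]$. Since $ge_0\in\mathbb Re_0$, Lemma 2.1 shows that the ratio in (2) then lies in $[\frac14,3]$. ∎

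If $\mathfrak g$ is semisimple and $\mathfrak p$ is parabolic, we can take $Q=S$. Then $d$ is the depth of the grading of $\mathfrak g$.

We need two elementary properties of $\mathcal E$. Let $B$ be the closed unit ball of $\mathfrak m$.

**Lemma 2.3.**

**(a)** *There is $r_1\in(0,1]$ such that, for $\varphi\in\mathcal E$ and $|v|\le r_1$, the function $t\mapsto\varphi(tv)$ on $[0,1]$ either vanishes identically or has fewer than $\nu$ zeros.*

**(b)** *For each $m$ there is $c_m$ such that, for all $\varphi\in\mathcal E$ and $0<\rho\le1$,*
$$\|\varphi(\rho\,\cdot)\|_{C^m(B)}\le c_m\sup_{v\in B}\int_0^1|\varphi(t\rho v)|\,dt.$$

*Proof.* (a) By Cayley–Hamilton, $w(t)=\varphi(tv)$ satisfies $w^{(\nu)}=\sum_{j<\nu}a_jw^{(j)}$, with $\sum|a_j|\le\frac12$ when $v$ is small. If $w$ has $\nu$ zeros, then each $w^{(j)}$ with $j<\nu$ has a zero, by Rolle's theorem. Hence $\|w^{(j)}\|_\infty\le\|w^{(\nu)}\|_\infty$ for $j<\nu$. The equation now forces $w^{(\nu)}=0$, and so $w=0$.

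(b) Choose a basis $\varphi_i$ of $\mathcal E$ whose lowest-order homogeneous Taylor terms at $0$ are linearly independent. Let $n_i$ be their degrees. The functions $\rho^{-n_i}\varphi_i(\rho\,\cdot)$ extend continuously in $C^m(B)$ to $\rho=0$, and they are linearly independent for every $\rho\in[0,1]$. Both sides of the inequality are norms of $\varphi(\rho\,\cdot)$. Their ratio is bounded, by compactness of $[0,1]$ times the unit sphere of coefficients. ∎

## 3. Proof of Theorem A

**Step 1: the neighbourhood $V$.** Let $o$ be the base point of $G/P$, and let $\xi^\#$ be the vector field on $G/P$ generated by $\xi\in\mathfrak g$. Choose an open neighbourhood $W$ of $o$ on which all isotropy algebras lie in $\Omega$ and which has a section $\tau:W\to G$ with $\tau(o)=1$. Let $\omega_G$ be the Maurer–Cartan form.

For $w\in\mathfrak m$, define a vector field on $W\times\hat M'$ by
$$Z_w(c,\hat y)=\Big(w^\#(c),\ (\omega'_{\hat y})^{-1}\big((\tau^*\omega_G)(w^\#(c))\big)\Big).$$
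It depends linearly on $w$. Fix $\hat y_0$ over $y_0$. Near $(o,\hat y_0)$, let $\Lambda(c,\hat y)w\in\mathbb R^n$ be the projection of $Z_w$ to $M'$, read in the chart.

Since $(\tau^*\omega_G)(w^\#(o))\equiv w\pmod{\mathfrak p}$, the map $\Lambda(o,\hat y_0)$ is invertible. After a linear change of chart it is the identity. We use the $\ell^1$ norm in this chart.

Choose compact neighbourhoods $\mathcal K'\subset\operatorname{int}\mathcal K$ of $(o,\hat y_0)$, with $\mathcal K$ inside a coordinate chart and $\|\Lambda-\mathrm{id}\|\le\frac12$ on $\mathcal K$. There is $\delta>0$ such that every solution of
$$\dot\Theta(t)=Z_{b(t)}(\Theta(t))\tag{3}$$
starting in $\mathcal K'$ remains in $\mathcal K$ as long as $\int|b|\le\delta$.

Put $J=n\nu$. Choose a neighbourhood $V$ of $y_0$, relatively compact in the chart, such that $\operatorname{diam}V<\delta/(2J)$ and each $y\in V$ has a lift $\hat y$ with $(o,\hat y)\in\mathcal K'$.

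**Step 2: development.** Choose a smooth section $x\mapsto\hat x$ near $x_0$. Let $\exp(\hat x,u)$ be the time-one flow of $\omega^{-1}(u)$ from $\hat x$. Put $\chi_x(u)=\pi\exp(\hat x,u)$ for small $u\in\mathfrak m$.

Choose $U_0$ and $r_0,c_0>0$ with $c_0r_0\le r_1$ such that the following holds for $x\in U_0$. For $r\le r_0$, the map $\chi_x$ sends $\{|u|\le c_0r\}$ into $B(x,r)$. The derivatives of $\chi_x^{-1}$ at $x$ of each order are bounded independently of $x$.

Let $f$ be as in the theorem, and put $\Delta=\operatorname{diam}f(B(x,r))$. Write $\hat f(\hat x)=\hat yp$ with $(o,\hat y)\in\mathcal K'$ and $p\in P$. Put $A=\operatorname{Ad}p\in\Gamma$. For $|v|\le c_0r$, set
$$c_v(t)=pe^{tv}o,\qquad 0\le t\le1.$$
The isotropy algebra at $c_v(t)$ is $\mathfrak p_A(tv)$.

Suppose $c_v([0,T])\subset W$. On this interval write $pe^{tv}=\tau(c_v(t))q(t)$ with $q(t)\in P$, and put
$$\hat c_v(t)=\hat f(\exp(\hat x,tv))\,q(t)^{-1}.$$
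Then $\hat c_v(0)=\hat y$, and $\hat c_v(t)$ lies over $f(\chi_x(tv))$.

The curves $\hat f(\exp(\hat x,tv))$ and $pe^{tv}$ both have velocity $v$, measured by $\omega'$ and $\omega_G$ respectively. Multiplying both by $q(t)^{-1}$ gives
$$\omega'(\dot{\hat c}_v)=\operatorname{Ad}(q)v-\dot qq^{-1}=(\tau^*\omega_G)(\dot c_v).$$
Moreover, $\dot c_v=(Av)^\#(c_v)=b_v(t)^\#(c_v)$, where
$$b_v(t)=\operatorname{pr}_{\mathfrak p_A(tv)}(Av)=\frac{\Pi_A(tv)Av}{D_A(tv)}.\tag{4}$$
Thus $(c_v,\hat c_v)$ solves (3) with $b=b_v$.

**Step 3: a length bound.** We claim that
$$(c_v,\hat c_v)([0,1])\subset\mathcal K,\qquad\int_0^1|b_v|\le2J\Delta\qquad(|v|\le c_0r).\tag{5}$$
Let $\mathcal T$ be the set of $T\in[0,1]$ such that $c_v([0,T])\subset W$ and $\int_0^T|b_v|\le\delta$. It contains $0$. For $T\in\mathcal T$ the solution stays in the compact set $\mathcal K$ up to time $T$, so $\mathcal T$ is closed.

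Fix $T\in\mathcal T$. By (4) and Lemma 2.3(a), we can divide $[0,T]$ into at most $J$ intervals on which no component of $b_v$ changes sign. On each interval there is a linear form $\theta$ of norm one with $\theta(b_v)=|b_v|$. There,
$$\frac d{dt}\,\theta\big(f(\chi_x(tv))\big)=\theta(\Lambda b_v)\ge\tfrac12|b_v|.$$
Integrating and summing gives $\int_0^T|b_v|\le2J\Delta<\delta$. Hence $\mathcal T$ is also open, and (5) follows.

**Step 4: derivatives.** By (5), $\mathfrak p_A(u)\in\Omega$ for $|u|\le c_0r$. Put $\rho=\kappa(c_0r)^d$. Proposition 2.2(b) and Lemma 2.3(b) show that $1/D_A(\rho\,\cdot)$ is bounded in every $C^m(B)$. Here and below, bounds are independent of $f,x,r$.

The function $F(u)=\Pi_A(u)Au$ has entries in the space spanned by products of elements of $\mathcal E$ with linear forms. The proof of Lemma 2.3(b) applies to this space too, since it uses only that the space is finite-dimensional and consists of analytic functions. We have $F(t\rho v)=tD_A(t\rho v)b_{\rho v}(t)$. Hence (5) gives
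$$\|F(\rho\,\cdot)\|_{C^m(B)}=O(\Delta)\qquad\text{for each }m.$$

Since $F(0)=0$,
$$b_{\rho v}(t)=\frac1{D_A(t\rho v)}\int_0^1 D[F(\rho\,\cdot)](stv)\,v\;ds.$$
Thus $\partial_v^m\,b_{\rho v}(t)=O(\Delta)$ on $[0,1]\times B$ for each $m\ge0$.

The solutions $\Theta(t,v)=(c_{\rho v}(t),\hat c_{\rho v}(t))$ of (3) stay in $\mathcal K$, and their initial value is independent of $v$. Differentiate (3) $m$ times in $v$, with $m\ge1$. By induction on $m$, the derivative $\partial_v^m\Theta$ solves a linear equation with bounded coefficients, zero initial value and inhomogeneous term $O(\Delta)$. Gronwall's inequality gives $\partial_v^m\Theta=O(\Delta)$.

The projection of $\Theta(1,v)$ to $M'$ is $f(\chi_x(\rho v))$. Composing with $\rho^{-1}\chi_x^{-1}$ gives $|D^mf(x)|=O(\rho^{-m}\Delta)$, as required. ∎

*Proof of Corollary A′.* Take $V$ from Theorem A. Local isomorphisms with images in $V$ have derivatives of each order uniformly bounded near each point of $U$. Arzelà–Ascoli gives (2).

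For (1), fix $x_0\in U$ and take such a $V$ around $h(x_0)$. Some neighbourhood of $x_0$ is mapped into $V$ by $f_k$ for all large $k$. On it, every subsequence has a further subsequence converging in $C^\infty$, necessarily to $h$. ∎

**Remark 3.1.** For the CR three-sphere, $d=2$ is optimal. Use Heisenberg coordinates $(z,t)\in\mathbb C\times\mathbb R$ and put $w=t+i|z|^2$. Consider the CR map $(z,w)\mapsto(\varepsilon z/w,-\varepsilon^2/w)$ on the Euclidean ball of radius $r$ about $(2r,0)$. For $\varepsilon\ll r$, its image lies within $O(\varepsilon/r)$ of the origin. At the centre, $|\partial_t^m(\varepsilon z/w)|=m!\,\varepsilon(2r)^{-2m-1}$. So the factor $r^{-2m}$ is needed for every $m$.

## 4. Proof of Theorem B

### Background

Let $F^sM$ be the bundle of $s$-frames, with structure group $\mathrm{GL}^{(s)}_n$. A *geometric structure of order $r$* is a smooth equivariant map $\sigma:F^rM\to\Sigma$ to a $\mathrm{GL}^{(r)}_n$-manifold. It is of *algebraic type* if $\Sigma$ is a smooth real algebraic variety and the action is algebraic. Isometries are diffeomorphisms preserving $\sigma$, and Killing fields are vector fields whose local flows preserve it.

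Taking $(s-r)$-jets of $\sigma$ in charts gives structures $\sigma_s:F^sM\to\Sigma_s$. These are of algebraic type if $\sigma$ is. Let $\operatorname{Is}^s_x$ be the group of $s$-jets of diffeomorphisms fixing $x$ that preserve $\sigma_s$ on $F^s_xM$. The structure is *rigid* if there is $s_0$ such that $\operatorname{Is}^{s+1}_x\to\operatorname{Is}^s_x$ is injective for all $x$ and all $s\ge s_0$.

We use two results of Gromov [G, §§1.5–1.6]; see also [CQ] and [A, §3]. They hold for a rigid structure on a connected manifold and all sufficiently large $s$.

**(G1)** A local isometry or Killing field on a connected open set is determined by its $s$-jet at one point.

**(G2)** With the $C^\infty$ topology, $\operatorname{Iso}(M,\sigma)$ is a Lie transformation group acting properly on $F^sM$.

We also use standard facts about real algebraic groups; see [Z, §3.1].

**(Alg)** A real algebraic group has finitely many connected components. The orbits of its algebraic actions are locally closed, and so orbit maps are open onto their images.

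The next lemma is a form of Gromov's Frobenius theorem. We include its short proof.

**Lemma 4.1.** *For a rigid structure there are a nonempty connected open set $O$ and a finite-dimensional Lie algebra $\mathfrak k$ of Killing fields on $O$ with the following property. For all large $s$ and all $u\in F^sO$, evaluation of lifted vector fields is an isomorphism $\mathfrak k\to\ker d_u\sigma_s$.*

*Proof.* In coordinates, Killing fields are the solutions of a linear differential equation $\mathcal L\xi=0$ of order $r$. For $u$ over $x$, the identification $T_uF^sM\cong J^s_xTM$ takes $\ker d_u\sigma_s$ to
$$R_s(x)=\{j^s_x\xi:\ j_x^{s-r}(\mathcal L\xi)=0\}.$$
Rigidity makes $R_{s+1}(x)\to R_s(x)$ injective for $s\ge s_0$. Choose $x$ and $s\ge s_0$ minimizing $\dim R_s(x)$. By upper semicontinuity, on a small ball $O$ around $x$ all the $R_{s'}$ with $s'\ge s$ are vector bundles projecting isomorphically onto $R_s$.

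For a section $\xi=(\xi_\beta)$ of a jet bundle, put $(\nabla_i\xi)_\beta=\partial_i\xi_\beta-\xi_{\beta+e_i}$. Differentiating the defining equations shows that $\nabla_i$ maps sections of $R_{s'+1}$ to sections of $R_{s'}$. It therefore defines a connection on $R_s\cong R_{s+1}\cong R_{s+2}$.

The formula for $\nabla_i\nabla_j\xi$ is symmetric in $i,j$, so this connection is flat. Its parallel sections are exactly the jets of Killing fields. Take $\mathfrak k$ to be the algebra of all Killing fields on $O$. ∎

In particular, every germ of a Killing field at a point of $O$ extends uniquely to an element of $\mathfrak k$.

### The proof

Let $f_k\in\operatorname{Iso}(M,\sigma)$ converge to the identity in $C^0$. We will find a frame $u$ such that a subsequence of $f_ku$ converges.

Fix $s$ large enough for (G1), (G2) and Lemma 4.1. Let $\mathfrak c$ be the centre of $\mathfrak k$. Choose $x\in O$ where the evaluation map $\mathfrak c\to T_xM$ has maximal rank, and fix $u\in F^s_xM$. Let $\mathfrak k_x$ and $\mathfrak c_x$ be the subalgebras vanishing at $x$. Write $\exp\xi$ for the time-one local flow of $\xi$. Fix a connected open neighbourhood $O'$ of $x$, relatively compact in $O$.

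**Step 1: reduction to maps fixing $x$.** Choose frames $u_k\to u$ over $f_k(x)$. The points $\sigma_s(u_k)$ lie in the orbit of $\sigma_s(u)$ and converge to $\sigma_s(u)$. By (Alg), we can adjust the $u_k$ within their fibres so that $\sigma_s(u_k)=\sigma_s(u)$ and still $u_k\to u$.

By Lemma 4.1, $\sigma_s$ has constant rank near $u$, and $\xi\mapsto(\exp\xi)u$ is a local diffeomorphism from $(\mathfrak k,0)$ onto its level set. Hence $f_k(x)=(\exp\xi_k)(x)$ for some $\xi_k\to0$. For large $k$, the local isometries
$$g_k=\exp(-\xi_k)\circ f_k:O'\to O$$
fix $x$ and converge uniformly to the identity.

**Step 2: the action on $\mathfrak k$.** (Compare [E, Lemma 4.2].) The germ of $g_k$ at $x$ induces an automorphism $A_k$ of $\mathfrak k$. By (G1), $g_k$ carries each $\eta\in\mathfrak k$ to $A_k\eta$ on all of $O'$.

Suppose $\eta_k\to\eta$ and $A_k\eta_k\to\eta'$ along a subsequence. For small $t$, on a fixed neighbourhood of $x$,
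$$g_k\circ\exp(t\eta_k)=\exp(tA_k\eta_k)\circ g_k.$$
Taking $C^0$ limits gives $\eta=\eta'$. If $(A_k)$ were unbounded, we could arrange $\eta=0$ and $|\eta'|=1$. So $(A_k)$ is bounded. Taking $\eta_k$ constant now shows that $A_k\to\mathrm{id}$.

**Step 3: reduction to the centre.** Let $I\subset\operatorname{Is}^{s+1}_x$ be the subgroup whose action on $J^s_xTM$ preserves $j^s_x\mathfrak k\cong\mathfrak k$. It is a real algebraic group containing the jets of all local isometries fixing $x$. By Lemma 4.1, its Lie algebra consists of the jets of elements of $\mathfrak k_x$.

The representation $\alpha:I\to\mathrm{GL}(\mathfrak k)$ is algebraic, and $\alpha(j^{s+1}_xg_k)=A_k\to\mathrm{id}$. By (Alg), there are $\xi'_k\to0$ in $\mathfrak k_x$ with $\alpha(j_x^{s+1}\exp\xi'_k)=A_k$. Replace $g_k$ by $\exp(-\xi_k')\circ g_k$. These maps still converge uniformly to the identity on $O'$, and their jets now lie in $\ker\alpha$.

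The group $\ker\alpha$ has finitely many components, and its Lie algebra $\mathfrak c_x$ is abelian. Pass to a subsequence whose jets lie in one component. For a fixed index $l$ in this subsequence, (G1) then gives an equality of germs at $x$:
$$g_k=g_l\circ\exp\zeta_k,\qquad\zeta_k\in\mathfrak c_x.\tag{6}$$

**Step 4: the $\zeta_k$ are bounded.** The abelian algebra $\mathfrak c$ has constant rank near $x$. Simultaneously straighten a maximal family of its elements that are independent at $x$. We obtain coordinates $(a,w)$ centred at $x$, on a box $\{|a|<\delta,\ |w|<\delta\}$ relatively compact in $O'$, in which every $\zeta\in\mathfrak c$ has the form $\zeta(a)\cdot\partial_w$. The coefficients are independent of $w$ because $\zeta$ commutes with the $\partial_{w_i}$.

Choose $l$ so large that every $g_k$ with $k\ge l$ moves points of the box by at most $\delta/8$. Let $T_k$ be the component containing $0$ of the set
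$$\{a:\ |a|<\delta,\ |\zeta_k(a)|<\delta/2\}.$$
On the connected open set $T_k\times\{|w|<\delta/2\}$, the map $\exp\zeta_k$ is the local isometry $(a,w)\mapsto(a,w+\zeta_k(a))$, with values in the box. By (G1), equation (6) holds on this whole set. For $a\in T_k$ it gives
$$|\zeta_k(a)|\le|g_k(a,0)-(a,0)|+|g_l(a,\zeta_k(a))-(a,\zeta_k(a))|\le\delta/4.$$
So $T_k$ is both open and closed in the ball $\{|a|<\delta\}$, and $|\zeta_k|\le\delta/4$ on the whole box. The supremum over the box is a norm on $\mathfrak c$, by (G1). Thus $(\zeta_k)$ is bounded.

**Conclusion.** As germs at $x$,
$$f_k=\exp\xi_k\circ\exp\xi'_k\circ g_l\circ\exp\zeta_k.$$
Hence a subsequence of $f_ku$ converges in $F^sM$. By (G2), a subsequence of $(f_k)$ converges in $C^\infty$, necessarily to the identity. The argument applies to every subsequence, so $f_k\to\mathrm{id}$ in $C^\infty$.

Both topologies are metrizable group topologies, so they coincide. By (G2), $\operatorname{Iso}(M,\sigma)$ is then a Lie transformation group in the compact-open topology. In particular it is locally compact. A locally compact subgroup of the Hausdorff topological group $\operatorname{Homeo}(M)$ is closed. ∎

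## 5. $G$-structures and counterexamples

A vector subbundle $R\subset J^qTM$ is a structure of algebraic type and order $q+1$, with values in a Grassmannian of $J^q_0T\mathbb R^n$. Its *symbol* at $x$ is $\mathfrak s_x=R_x\cap(S^qT_x^*M\otimes T_xM)$.

**Lemma 5.1.** *Suppose that $q\ge1$ and that $R\to TM$ is onto. Suppose also that there is $m_0$ such that, for every $x$, no nonzero homogeneous polynomial vector field $\eta$ on $T_xM$ of degree at least $m_0$ satisfies $D^q\eta(z)\in\mathfrak s_x$ for all $z$. Then $R$ is rigid.*

*Proof.* Let $m\ge\max(m_0,q+1)$ and use coordinates centred at $x$. An element of $\ker(\operatorname{Is}_x^{m+1}\to\operatorname{Is}_x^m)$ is the jet of a map $\varphi=\mathrm{id}+\eta$, with $\eta$ homogeneous of degree $m+1$. This map preserves $R$ up to an error $O(|z|^{m-q+1})$.

Given $v\in T_xM$, choose a section $\xi$ of $R$ such that $\xi(0)$ projects to $v$. By the chain rule, the image of the jet $\xi(z)$ under $\varphi$ is
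$$\xi(z)+D^q(\partial_v\eta)(z)+O(|z|^{m-q+1}),$$
where the middle term lies in the top-order part of the jet. This term is homogeneous of degree $m-q$. It lies within $O(|z|^{m-q+1})$ of $R_z$, and hence of $R_0$. By homogeneity it belongs to $\mathfrak s_x$. So $\partial_v\eta=0$ for every $v$, and $\eta=0$. ∎

*Proof of Corollary B′.* Let $\mathcal B\subset F^1M$ be the $G$-structure. Let $R_x$ consist of the $1$-jets at $x$ of vector fields whose lifts are tangent to $\mathcal B$ along $\mathcal B_x$. This defines a subbundle projecting onto $TM$, with symbol conjugate to $\mathfrak g$. The remaining hypothesis of Lemma 5.1 is exactly the finite type condition.

So Theorem B applies to $\operatorname{Iso}(M,R)$, which contains $\operatorname{Aut}(\mathcal B)$. Since $G$ is closed, $\mathcal B$ is closed in $F^1M$. Hence $\operatorname{Aut}(\mathcal B)$ is a closed Lie subgroup of $\operatorname{Iso}(M,R)$, and it inherits all the conclusions. ∎

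### Proof of Theorem C(1)

Write points of $M=\mathbb R^2\times\mathbb{RP}^2$ as $(y,[z_0:z_1:z_2])$. Decompose the projective vector fields as $\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$, the summands being constant, linear and quadratic in the chart $z_0=1$. Let $\mathcal P_j$ be the space of polynomials in $y$ of degree at most $j$, and put
$$\mathcal V=\langle\partial_{y_1},\partial_{y_2}\rangle\oplus(\mathcal P_6\otimes\mathfrak g_{-1})\oplus(\mathcal P_3\otimes\mathfrak g_0)\oplus\mathfrak g_1.$$

These fields span $TM$ everywhere. In each standard affine chart they are polynomial of degree at most $8$, so each is determined by its $8$-jet at any point. Their $9$-jets therefore form a subbundle $R\subset J^9TM$ with zero symbol. By Lemma 5.1, $R$ is a rigid structure of algebraic type.

We have $[\mathcal P_3\otimes\mathfrak g_{-1},\mathcal V]\subset\mathcal V$. Hence the following maps, which are flows of fields in $\mathcal P_3\otimes\mathfrak g_{-1}$, are isometries:
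$$f_k(y,[z_0:z_1:z_2])=\big(y,[z_0:z_1+(k+k^2|y|^2)z_0:z_2+k^2y_1^3z_0]\big).$$
Here $|y|$ is the Euclidean norm.

Restrict to the open set where $z_0=1$ and $|y|,|z_1|,|z_2|<1$. Put $Q_k=z_1+k+k^2|y|^2$ and $w(y)=y_1^3/|y|^2$, with $w(0)=0$. Then $1/Q_k\to0$ uniformly, and
$$\left|\frac{z_2+k^2y_1^3}{Q_k}-w(y)\right|\le\frac{1+(k+1)|y|}{k-1+k^2|y|^2}=O(k^{-1/2})$$
uniformly. So $f_k$ converges uniformly to $(y,z)\mapsto(y,[0:1:w(y)])$. This map is not differentiable where $y=0$. ∎

By Corollary A′, the isometry group of this structure preserves no Cartan geometry on $M$. Thus Theorem B covers actions to which [E] does not apply.

### Proof of Theorem C(2)

We use a skew product with alternating frequencies, in the manner of Yoccoz's counterexample to the Denjoy–Koksma inequality on $\mathbb T^2$ [Y, Appendix 1].

Let $q_1=4$ and $q_{j+1}=2^{q_j}$. Let $[j]\in\{1,2\}$ have the parity of $j$. Put
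$$\alpha_i=\sum_{[j]=i}\frac1{q_j},\qquad\varphi(x)=\sum_j\frac{\cos(2\pi q_jx_{[j]})}{q_jq_{j+1}}.$$
Then $T(x,y)=(x+\alpha,y+\varphi(x))$ is a smooth diffeomorphism of $\mathbb T^2\times\mathbb T$.

We have $q_j\alpha_{[j]}\equiv\varepsilon_j\pmod1$, where $q_j/q_{j+2}\le\varepsilon_j\le2q_j/q_{j+2}$. For $k\in\mathbb Z$, write $T^k(x,y)=(x+k\alpha,y+\varphi_k(x))$. The $j$th term of $\varphi_k$ is a sinusoid of frequency $q_j$ in $x_{[j]}$, with amplitude
$$a_{j,k}=\frac{|\sin\pi k\varepsilon_j|}{q_jq_{j+1}\sin\pi\varepsilon_j}\le\min\left\{\frac{|k|}{q_jq_{j+1}},\ \frac{q_{j+2}|\sin\pi k\varepsilon_j|}{q_j^2q_{j+1}}\right\}.\tag{7}$$

*Recurrence in $C^0$.* Take $k=q_{l+1}$. Each $k\alpha_i$ is within $2q_{l+1}/q_{l+2}$ of an integer. Use the first bound in (7) for $j\ge l$ and the second for $j<l$. This gives
$$\|\varphi_k\|_\infty\le\frac2{q_l}+\frac{2\pi l\,q_{l+1}^2}{q_{l+2}}\longrightarrow0.$$
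Hence $T^{q_{l+1}}\to\mathrm{id}$ in $C^0$.

*Divergence of $4$-jets.* For large $|k|$, choose $j$ with
$$\frac{q_{j+1}}{4q_{j-1}}\le|k|\le\frac{q_{j+2}}{4q_j}.$$
Then $|k|\varepsilon_j\le\frac12$, so
$$a_{j,k}\ge\frac{2|k|}{\pi q_jq_{j+1}}\ge\frac1{2\pi q_jq_{j-1}}.$$
At every point, therefore, the third or the fourth $x_{[j]}$-derivative of the $j$th term has modulus at least $q_j^2/q_{j-1}$.

Only terms whose index has the parity of $j$ contribute to these derivatives. By (7), the other such terms contribute at most
$$(2\pi)^4\Big(q_j\sum_{i\le j-2}\frac{q_i^2}{q_{i+1}}+\sum_{i\ge j+2}\frac{q_i^4}{q_{i+1}}\Big)=O(q_j).$$
Since $q_j/q_{j-1}\to\infty$, the $4$-jet of $T^k$ tends to infinity as $|k|\to\infty$, uniformly on $\mathbb T^3$.

*The structure.* It follows that $\langle T\rangle\cong\mathbb Z$ acts properly on $F^4\mathbb T^3$, and hence freely, since it is torsion-free. Following Gromov, consider the tautological structure
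$$\sigma:F^4\mathbb T^3\to F^4\mathbb T^3/\langle T\rangle.$$
The map $\sigma$ is a covering. So if an $s$-jet with $s\ge4$ preserves $\sigma_s$ and has trivial $4$-jet, it is trivial. Thus $\sigma$ is rigid.

The lift of an isometry agrees with a deck transformation on a connected component of $F^4\mathbb T^3$. Hence $\operatorname{Iso}(\mathbb T^3,\sigma)=\langle T\rangle$. This group is discrete in the $C^\infty$ topology but not in the $C^0$ topology. By Baire's theorem, a countable non-discrete subgroup of the Polish group $\operatorname{Homeo}(\mathbb T^3)$ is not closed. ∎
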